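\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Haut}{HAut}
\DeclareMathOperator{\Baut}{BAut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Coder}{Coder}
\DeclareMathOperator{\ad}{ad}
\def\CE{\mathrm{CE}}
\def\Harr{\mathrm{Harr}}
\def\ground{\mathbf k}
\def\Q{\mathbb Q}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\D{\mathcal D}
\def\K{\mathcal K}

\begin{document}

\title{Models for classifying spaces via the logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

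\begin{abstract}
We give a short proof of Lazarev's theorem describing classifying spaces of fibrations with a rational nilpotent fiber in terms of Chevalley-Eilenberg and Harrison cohomology. A simplicial family of self-maps of a minimal model which acts trivially on cohomology has a logarithm. The identity component of the monoid of self-maps is therefore isomorphic, as a simplicial set, to a simplicial vector space of derivations. The Lie model, the algebraic group of homotopy self-equivalences and its action on homotopy groups are all read off from this isomorphism.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a rational nilpotent space of finite type and $\Aut(F)$ the monoid of its homotopy self-equivalences. Sullivan \cite{Sul} indicated how to recover the classifying space $\Baut(F)$ from the derivations of a model of $F$. For simply-connected $F$, Lie models of the universal cover of $\Baut(F)$ were constructed by Schlessinger and Stasheff \cite{SS} and by Tanr\'e \cite{Tan}. Under finiteness assumptions the group $\pi_1\Baut(F)$ is algebraic \cite{Sul,Wil}, and its Lie algebra was found by Block and Lazarev \cite{BL}. Lazarev \cite[Theorem 5.1]{Laz} proved the general statement, which covers nilpotent fibers, the free and the based case, and the action of the fundamental group. His proof classifies extensions of $L_\infty$ algebras, compares the result with the classification of rooted and sectioned fibrations, and quotes \cite{BL} for the algebraic group.

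The purpose of this paper is to derive all of Lazarev's theorem (Theorem \ref{main} below), including the algebraic group, from one elementary lemma. Let $M$ be the minimal model of $F$ and $\Omega_n$ the algebra of polynomial forms on the $n$-simplex. An $n$-simplex of self-maps of $F$ is modelled by an $\Omega_n$-linear endomorphism $f$ of $\Omega_n\otimes M$. If $f$ is the identity on cohomology, a short induction on the generators of $M$ shows that $f-1$ is locally nilpotent, so $\log f$ exists and is a derivation. Thus the identity component of the monoid of self-maps is \emph{isomorphic} to a simplicial vector space, equivariantly for conjugation. What remains is linear algebra.

Two earlier arguments are close to ours. The first is in Sullivan's paper \cite[\S6]{Sul}, where automorphisms of $M$ that are trivial on cohomology are shown to be unipotent, and those homotopic to the identity are identified with the exponentials $\exp[d,\theta]$. We apply his idea in all simplicial degrees at once. The second is due to Berglund \cite{Ber1}, who lets the exponential group of the positive-degree derivations act on $F$ and obtains a weak equivalence with the identity component of $\Aut(F)$; see also \cite{BZ}. We keep this outline for the Lie model. The gain is that the weak equivalence, the description of $\pi_0\Aut(F)$ and the action on higher homotopy groups become consequences of a single isomorphism. We use no classification of fibrations or extensions and no prior computation of the homotopy groups of function spaces, and we solve no differential equation along a homotopy as in \cite{BL}. The fundamental group of $F$ needs no separate treatment. For finite $F$, models for other covers of $\Baut(F)$ are given in \cite{FFM1,BZ}.

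The paper is organized as follows. Section 2 identifies the Chevalley-Eilenberg and Harrison complexes with the derivations of $M$. Section 3 constructs the logarithm, and Section 4 deduces the theorem. Several auxiliary statements are known; they are attributed where they occur and proved for completeness.

\subsection{Notation and conventions}
The ground field $\ground$ has characteristic zero, and is $\Q$ whenever spaces are involved. Commutative differential graded algebras (cdgas) are cohomologically and non-negatively graded. Differential graded Lie algebras (dglas) are homologically graded, with $V_i=V^{-i}$ and $(\Sigma V)_i=V_{i-1}$. Cycles and boundaries are denoted by $Z$ and $B$. For a dgla $\h$ and $k\geq0$, the sub-dgla $\h\langle k\rangle$ consists of $Z_k\h$ and all elements of degree $>k$.

Spaces are simplicial sets, $X\langle1\rangle$ is the universal cover of $X$, and $A_{PL}(X)$ is the cdga of polynomial forms on $X$. We write $\Omega_n=A_{PL}(\Delta^n)$. The unit $\ground\to\Omega_n$ is a chain homotopy equivalence, and each simplicial vector space $\Omega^p_\bullet$ is contractible \cite{BG}.

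A dgla $\h=\h\langle1\rangle$ is a \emph{Lie-Quillen model} of $X$ if $X$ is weakly equivalent to the simplicial set $\MC_\bullet(\h)$ of solutions $\xi\in(\Omega_\bullet\otimes\h)_{-1}$ of $d\xi+\frac12[\xi,\xi]=0$. This agrees with Quillen's original notion, whether or not $\h$ is of finite type \cite{FFM2}.

\subsection{Minimal models}
A cdga $M$ is \emph{minimal} if it is free on generators $v_1,v_2,\ldots$, finitely many in each degree, such that
\[
1\leq|v_1|\leq|v_2|\leq\cdots\qquad\text{and}\qquad dv_i\in\ground[v_1,\ldots,v_{i-1}].
\]
Let $M_+$ be its augmentation ideal. We write $\g=\Der(M)$ for the dgla of derivations of $M$, with differential $[d,-]$, and $\overline\g\subset\g$ for the derivations with values in $M_+$.

We use the fundamental theorem of rational homotopy theory in the following form \cite{BG}. A connected rational nilpotent space $F$ of finite $\Q$-type is weakly equivalent to the Kan complex $\Hom_{\rm cdga}(M,\Omega_\bullet)$ for a minimal $M$. Replacing $F$ by this complex, the unit $M\to A_{PL}(F)$ is a quasi-isomorphism. If $F$ has a finite Postnikov tower, then $M$ is finitely generated. Finally, $M$ is cofibrant in the model category of cdgas, whose fibrations are the surjections.

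\section{Chevalley-Eilenberg and Harrison cohomology}

Let $A$ be a Sullivan model of $F$, connected and of finite type but not necessarily minimal, and let $C$ be the dual coalgebra. The Lie-Quillen model $L$ of $F$ used in \cite{Laz} is the cobar construction of $C$, that is, the free Lie algebra on $\Sigma^{-1}\overline C$ with its usual differential. Let $C'=S(\Sigma L)$ be the Chevalley-Eilenberg coalgebra of $L$, and $\eta\colon C\to C'$ the unit of the bar-cobar adjunction. The two dglas of \cite{Laz} are
\[
\Sigma C_{\CE}(L,L)=\Coder(C'),\qquad \Sigma C_{\Harr}(A,A)=\Der(L)\ltimes\Sigma L .
\]
(In \cite{Laz} the first is written dually, as continuous derivations.) In the second, the differential of $\Sigma x$ is $\ad_x-\Sigma dx$. As a graded space $\Coder(C')=\Hom(C',\Sigma L)$. The second dgla is the sub-dgla of the first consisting of the maps that vanish on $S^{\geq2}(\Sigma L)$ and whose linear part is a derivation of $L$. The truncated versions $\Sigma\overline C_{\CE}$ and $\Sigma\overline C_{\Harr}$ are the kernels of the constant term $\theta\mapsto\theta(1)$.

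We recall two textbook facts.
\begin{itemize}
\item[(a)] The twisted tensor products $C\otimes UL$ and $C'\otimes UL$ are resolutions of the trivial $UL$-module $\ground$; see \cite[\S2.2]{LV} and \cite[\S22]{FHT}.
\item[(b)] There is an isomorphism of coaugmented dg coalgebras $C'\cong M^*\otimes S(P)$, where $P$ is an acyclic complex. Indeed, $A$ is the tensor product of $M$ and a contractible algebra \cite[\S14]{FHT}, and $\eta$ is an $L_\infty$ quasi-isomorphism \cite[\S11.4]{LV}. So $M$ represents the minimal $L_\infty$ model of $L$, and every $L_\infty$ algebra is isomorphic to the product of its minimal model and an acyclic abelian one \cite[\S4.5]{Kon}.
\end{itemize}
Versions of the next result appear in \cite{SS,BL,Laz}.

\begin{prop}\label{compare}
There are quasi-isomorphisms of dglas
\[
\g\to\Sigma C_{\CE}(L,L)\leftarrow\Sigma C_{\Harr}(A,A),\qquad
\overline\g\to\Sigma\overline C_{\CE}(L,L)\leftarrow\Sigma\overline C_{\Harr}(A,A).
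\]
\end{prop}

\begin{proof}
Identify $\g$ with $\Coder(M^*)$ by minus the transpose, and use (b) to define the left-hand map as $\theta\mapsto\theta\otimes1$. Projecting a coderivation to the cogenerators of each tensor factor gives an isomorphism of complexes
\[
\Coder(C')\cong\Hom(S(P),\g)\oplus\Hom(C',P).
\]
Our map is induced by the counit $S(P)\to\ground$. Since $P$ is contractible, it is a quasi-isomorphism.

The right-hand map is the inclusion. As a complex, $\Coder(C')=\Hom_{UL}(C'\otimes UL,\Sigma L)$, with the adjoint action on $\Sigma L$. The two resolutions in (a) are non-negatively graded and free as graded modules, hence semifree. So $\eta\otimes1$ is a homotopy equivalence between them, and
\[
\eta^*\colon\Coder(C')\to\Hom_{UL}(C\otimes UL,\Sigma L)=\Hom(C,\Sigma L)
\]
is a quasi-isomorphism. Its restriction to $\Der(L)\ltimes\Sigma L$ is bijective, because a derivation of $L$ is freely determined by its values on $\Sigma^{-1}\overline C$. Hence the inclusion is a quasi-isomorphism.

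The constant term maps the three complexes onto $W$, $\Sigma L\cong W\oplus P$ and $\Sigma L$ respectively, where $W$ is the space of cogenerators of $M^*$. The five lemma gives the truncated statement.
\end{proof}

\section{The logarithm of a self-map}

Let $M$ be a minimal cdga over $\ground$ and put $R_n=\Omega_n\otimes M$. Let $E_n$ be the monoid of $\Omega_n$-linear cdga endomorphisms of $R_n$, and $\D_n$ the dgla of $\Omega_n$-linear derivations of $R_n$. Extension of scalars makes $E$ a simplicial monoid and $\D$ a simplicial dgla, with $\D_0=\g$. Let $E^\circ$ be the component of the identity and $G\subset E$ the simplicial group of invertible elements.

The based versions $\overline E$, $\overline\D$ and $\overline G$ consist of the maps that preserve the ideal $\Omega_n\otimes M_+$. Power series in such a map preserve the ideal as well. The statements and proofs below therefore hold verbatim for the based versions, with $\overline\g$ in place of $\g$.

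\begin{lem}\label{nil}
Let $\phi$ be either $f-1$ with $f\in E_n$, or an element of $Z_0\D_n$. If $\phi$ induces zero on $H(R_n)$, then every element of $R_n$ is killed by a power of $\phi$.
\end{lem}

\begin{proof}
Let $R'\supset\Omega_n$ be the subcomplex of elements killed by a power of $\phi$. We have $\phi(xy)=\phi(x)y+x\phi(y)+c\,\phi(x)\phi(y)$ with $c=1$ or $c=0$. So $\phi^k(xy)$ is a combination of products $\phi^a(x)\phi^b(y)$ with $a+b\geq k$, and $R'$ is a subalgebra.

Suppose that $v_1,\ldots,v_{i-1}\in R'$. By minimality, $R'$ contains $dv_i$ and all elements of $R_n$ of degree less than $|v_i|$. Choose $k$ with $\phi^k(dv_i)=0$. Then $\phi^k(v_i)$ is a cocycle, so $\phi^{k+1}(v_i)=dw$ with $|w|=|v_i|-1$. Now $w\in R'$, hence $dw\in R'$, hence $v_i\in R'$.
\end{proof}

\begin{theorem}\label{log}
The exponential series is an isomorphism of simplicial sets from the component of $0$ in $Z_0\D$ onto $E^\circ$. It commutes with conjugation by $\Aut(M)$.
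\end{theorem}

\begin{proof}
Let $\mathfrak t_n\subset Z_0\D_n$ consist of the derivations that induce zero on $H(R_n)$, and $T_n\subset E_n$ of the endomorphisms that induce the identity. By Lemma \ref{nil}, the series $\exp\theta$ and $\log f$ are finite on each element of $R_n$ for $\theta\in\mathfrak t_n$ and $f\in T_n$. They define $\Omega_n$-linear chain maps which induce, respectively, the identity and zero on cohomology.

The Leibniz rule shows that $\exp\theta$ is multiplicative. Conversely, put $f^s=\exp(s\log f)$. The identity $f^s(xy)=f^s(x)f^s(y)$ is polynomial in $s$ and holds for all positive integers $s$, so it holds identically. Its linear term says that $\log f$ is a derivation. Thus $\exp$ and $\log$ are inverse bijections between $\mathfrak t_n$ and $T_n$. They commute with simplicial operators and with conjugation.

Simplicial operators do not change the map induced on $H(R_n)=H(M)$. Hence $\mathfrak t$ and $T$ are unions of components of $Z_0\D$ and $E$. The isomorphism $\mathfrak t\cong T$ takes the component of $0$ onto the component of $1$.
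\end{proof}

The next two lemmas are standard; see \cite{Ber1,Ber2}.

\begin{lem}\label{linear}
Let $\K$ be a simplicial chain complex whose simplicial operators are quasi-isomorphisms. Suppose that for each $p$ the simplicial vector space $C_p\K$ of chains of degree $p$ is contractible. Then the component of $0$ in $Z_p\K$ is $B_p\K$, and $\pi_nZ_p\K\cong H_{p+n}(\K_0)$ naturally in $\K$.
\end{lem}

\begin{proof}
The quotient $B_p\K$ of $C_{p+1}\K$ is connected, and $Z_p\K/B_p\K$ is constant with value $H_p(\K_0)$. This proves the first claim and the case $n=0$. For $n\geq1$, the exact sequence $0\to Z_{p+1}\K\to C_{p+1}\K\to B_p\K\to0$ gives $\pi_nZ_p\K=\pi_nB_p\K\cong\pi_{n-1}Z_{p+1}\K$.
\end{proof}

The lemma applies to $\Omega_\bullet\otimes\h$ for any dgla $\h$. It also applies to $\D=\Der(M,\Omega_\bullet\otimes M)$. Indeed, $C_p\D$ is a product of copies of the spaces $\Omega_\bullet^q$, and composition with a contraction of $\Omega_n$ onto $\ground$ contracts $\D_n$ onto $\g$.

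If $\h=\h\langle1\rangle$, then the Lie algebra $(\Omega_n\otimes\h)_0=\bigoplus_{p=1}^n\Omega_n^p\otimes\h_p$ is nilpotent. The Campbell-Hausdorff formula makes $(\Omega_\bullet\otimes\h)_0$ a simplicial group $\Gamma$. Let $\exp_\bullet(\h)$ be its subgroup $Z_0(\Omega_\bullet\otimes\h)$.

\begin{lem}\label{deloop}
If $\h=\h\langle1\rangle$, then $\MC_\bullet(\h)$ is a classifying space of $\exp_\bullet(\h)$.
\end{lem}

\begin{proof}
The contractible group $\Gamma$ acts on $\MC_\bullet(\h)$ by the gauge action
\[
a\cdot\xi=e^{\ad a}\xi-\frac{e^{\ad a}-1}{\ad a}\,da,
\]
and the stabilizer of $0$ is $\exp_\bullet(\h)$. It suffices to show that the action is transitive in each simplicial degree $n$. Put $I_k=\Omega_n\otimes\h\langle k\rangle$, so that $[I_1,I_k]\subset I_{k+1}$ and $H_{-1}(I_k/I_{k+1})=0$. A Maurer-Cartan element $\xi\in I_k$ is a cycle modulo $I_{k+1}$. Hence $\xi\equiv da$ modulo $I_{k+1}$ for some $a\in I_k$, and then $a\cdot\xi\in I_{k+1}$. For $k\geq n$ there are no nonzero elements of degree $-1$ in $I_k$, so $\xi$ lies in the orbit of $0$.
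\end{proof}

\begin{cor}\label{group}\
\begin{enumerate}
\item $G$ is the union of the components of $E$ that are invertible in $\pi_0E$.
\item $\pi_0G=\Aut(M)/\exp(B_0\g)$, and $\pi_nG\cong H_n(\g)$ for $n\geq1$, equivariantly for conjugation by $\Aut(M)$.
\item Exponentiation is a homomorphism and a weak equivalence $\exp_\bullet(\g\langle1\rangle)\to E^\circ$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{log}, all simplices of $E^\circ$ are invertible. If the class of $f\in E_n$ is invertible, there is $g\in E_n$ with $fg$ and $gf$ in $E^\circ$, so $f$ is invertible. This proves (1). Part (2) is Theorem \ref{log} combined with Lemma \ref{linear}.

For (3), degree zero elements of $\Omega_n\otimes\g\langle1\rangle$ act on $R_n$ by operators that raise the degree of forms. Exponentiation therefore takes the Campbell-Hausdorff product to composition. After taking logarithms, the map is the linear inclusion $Z_0(\Omega_\bullet\otimes\g\langle1\rangle)\to Z_0\D$. Its source has a single vertex, and by Lemma \ref{linear} it induces on $\pi_n$, $n\geq1$, the isomorphism $H_n(\g\langle1\rangle)\to H_n(\g)$.
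\end{proof}

\section{Rational models for classifying spaces}

Now let $\ground=\Q$ and $F=\Hom_{\rm cdga}(M,\Omega_\bullet)$, based at its only vertex. An $n$-simplex of $F$ is an $\Omega_n$-linear cdga map $R_n\to\Omega_n$, so $E$ acts on $F$ on the right by precomposition. The following is a standard consequence of the fundamental theorem; cf.\ \cite{BS}.

\begin{lem}\label{maps}
Letting $f$ act by precomposition with $f^{-1}$ defines weak equivalences of simplicial monoids $G\to\Aut(F)$ and $\overline G\to\Aut_*(F)$.
\end{lem}

\begin{proof}
By adjunction, the right action is the map
\[
E=\Hom_{\rm cdga}(M,\Omega_\bullet\otimes M)\to\Hom_{\rm cdga}(M,A_{PL}(\Delta^\bullet\times F))=\Map(F,F)
\]
induced by the levelwise quasi-isomorphism $\Omega_\bullet\otimes M\to A_{PL}(\Delta^\bullet\times F)$. Both simplicial cdgas are simplicial resolutions: their simplicial operators are quasi-isomorphisms, and their matching maps are onto because forms extend from subcomplexes. For cofibrant $M$, the functor $\Hom(M,-)$ takes levelwise weak equivalences of simplicial resolutions to weak equivalences, and Reedy fibrations to Kan fibrations \cite[\S16.5]{Hir}. So $E\to\Map(F,F)$ is a weak equivalence.

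Evaluation at the base point makes both sides Kan fibrations over $F$, since $\Omega_\bullet\otimes M\to\Omega_\bullet$ is a Reedy fibration. Passing to fibers, $\overline E\to\Map_*(F,F)$ is a weak equivalence too. Now restrict to the invertible components and apply Corollary \ref{group}(1).
\end{proof}

\begin{theorem}[Lazarev]\label{main}
Let $F$ be a connected rational nilpotent space of finite $\Q$-type, with Sullivan model $A$ and Lie-Quillen model $L$.
\begin{enumerate}
\item Both $\Sigma C_{\CE}(L,L)\langle1\rangle$ and $\Sigma C_{\Harr}(A,A)\langle1\rangle$ are Lie-Quillen models of $\Baut(F)\langle1\rangle$.
\item Both $\Sigma\overline C_{\CE}(L,L)\langle1\rangle$ and $\Sigma\overline C_{\Harr}(A,A)\langle1\rangle$ are Lie-Quillen models of $\Baut_*(F)\langle1\rangle$.
\item Suppose that $F$ has a finite Postnikov tower or is rationally equivalent to a finite complex.
\begin{enumerate}
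\item The group $\Haut(F)=\pi_1\Baut(F)$ is the group of $\Q$-points of an affine algebraic group with Lie algebra $H^1_{\CE}(L,L)\cong H^1_{\Harr}(A,A)$. For $n>1$ its action on
\[
\pi_n\Baut(F)\cong H^{2-n}_{\CE}(L,L)\cong H^{2-n}_{\Harr}(A,A)
\]
is algebraic, and the derivative of this action is the adjoint action.
\item The same holds for $\Haut_*(F)=\pi_1\Baut_*(F)$ and $\pi_n\Baut_*(F)$, with $\overline H_{\CE}$ and $\overline H_{\Harr}$ in place of $H_{\CE}$ and $H_{\Harr}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas \ref{linear} and \ref{deloop}, $\MC_\bullet$ takes quasi-isomorphisms of positively graded dglas to weak equivalences. By Proposition \ref{compare} we may therefore replace the Chevalley-Eilenberg and Harrison dglas by $\g$, or by $\overline\g$ in the based case. Then $H^i_{\CE}$ and $H^i_{\Harr}$ become $H_{1-i}(\g)$.

Lemma \ref{deloop}, Corollary \ref{group}(3) and Lemma \ref{maps} give
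\[
\MC_\bullet(\g\langle1\rangle)\simeq B\exp_\bullet(\g\langle1\rangle)\simeq BE^\circ\simeq(BG)\langle1\rangle\simeq\Baut(F)\langle1\rangle .
\]
This proves (1), and the based versions prove (2).

We turn to (3a). The action of $\pi_1BG=\pi_0G$ on $\pi_nBG=\pi_{n-1}G$ is by conjugation. By Corollary \ref{group}(2), it is the conjugation action of $\Aut(M)/\exp(B_0\g)$ on $H_{n-1}(\g)$. It remains to see that this group and this action are algebraic.

\emph{Suppose that $M$ is finitely generated.} For large $r$, its automorphisms form a closed subgroup $\mathbf A\subset GL(M^{\leq r})$ with Lie algebra $Z_0\g$. The Lie subalgebra $B_0\g$ is stable under $\mathbf A$ and consists of nilpotent operators by Lemma \ref{nil}. So $\mathbf U=\exp(B_0\g)$ is a closed normal unipotent subgroup, and $\mathbf H=\mathbf A/\mathbf U$ is an affine algebraic group with Lie algebra $H_0(\g)$. The first Galois cohomology of a unipotent group vanishes in characteristic zero \cite[III.2.1]{Ser}. Hence for every field $\ground\supset\Q$ we have
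\begin{equation}\label{points}
\mathbf H(\ground)=\mathbf A(\ground)/\mathbf U(\ground)=\pi_0G(\ground\otimes M),
\end{equation}
where $G(\ground\otimes M)$ is the group of Section 3 for the minimal algebra $\ground\otimes M$. Conjugation makes the finite-dimensional space $H_i(\g)$ an algebraic representation of $\mathbf A$, whose derivative is the bracket. As $B_0\g$ acts by zero, the representation factors through $\mathbf H$. This settles the case of a finite Postnikov tower.

\emph{Suppose that $H^j(M)=0$ for $j>m$.} We truncate, as in \cite{Sul,BL}. For $N\geq m$ let $M_N\subset M$ be generated by the $v_j$ of degree $\leq N$. It agrees with $M$ in degrees $\leq N$, so simplices of $E$ and derivations of non-negative degree restrict to it. We claim that restriction induces bijections
\begin{equation}\label{trunc}
\pi_0E(\ground\otimes M)\cong\pi_0E(\ground\otimes M_N),\qquad
H_i(\g)\cong H_i(\Der M_N)\quad(0\leq i\leq N-m).
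\end{equation}
To see this, extend over the remaining generators $v$ one at a time; write $M$ for $\ground\otimes M$ where appropriate.
\begin{itemize}
\item To extend an endomorphism $f$, or a cycle $\theta$ of degree $i$, we need a primitive of the cocycle $f(dv)$ or $\theta(dv)$. The obstruction lies in $H^{|v|+1}(M)$ or $H^{|v|+1-i}(M)$.
\item To extend a homotopy $h$ between given endomorphisms $f_0,f_1$ of $M$, put $x=(1-t)f_0(v)+tf_1(v)$ and let $J\subset\Omega_1$ be the forms vanishing at both ends. The obstruction is the class of $h(dv)-dx$ in $H^{|v|+1}(J\otimes M)\cong H^{|v|}(M)$.
\item To extend a solution $\psi$ of $[d,\psi]=\theta$ for a given $\theta\in Z_i\g$, we need a primitive of $\theta(v)\pm\psi(dv)$. The obstruction lies in $H^{|v|-i}(M)$.
\end{itemize}
All these groups vanish because $|v|>N$, and \eqref{trunc} follows.

Let $\mathbf H_N$ be the algebraic group attached to $M_N$. By \eqref{points}, \eqref{trunc} and Corollary \ref{group}(1), restriction $\mathbf H_N\to\mathbf H_m$ is bijective on $\overline\Q$-points. In characteristic zero it is therefore an isomorphism. The group $\mathbf H_m$ has $\Q$-points $\pi_0G$ and Lie algebra $H_0(\g)$. Taking $N\geq m+i$ shows that $H_i(\g)$ is an algebraic representation of $\mathbf H_m\cong\mathbf H_N$ whose derivative is the bracket. This proves (3a).

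The proof of (3b) is the same, with $\overline G$ and $\overline\g$ in place of $G$ and $\g$, and with the obstructions taken in the cohomology of $M_+$.
\end{proof}

\begin{rem}
In \cite[Theorem 5.1(3)]{Laz} the index $2-n$ is printed as $1-n$. With the grading for which the Lie algebra of $\Haut(F)$ is $H^1_{\CE}$, the correct index is $2-n$. For example, if $F=K(\Q,r)$ and $M=\Q[v]$, then $\g$ is spanned by $v\partial_v$ and $\partial_v$. So $H^*_{\CE}$ lives in degrees $1$ and $1-r$, while $\Baut(F)\langle1\rangle=K(\Q,r+1)$.
\end{rem}

\end{document}
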